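\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Lip}[1]{\|#1\|_{Lip}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Lipschitz $p$-summing multilinear operators: a short proof]
{A short proof of the factorization theorem for Lipschitz $p$-summing
multilinear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Angulo-L\'opez and
Fern\'andez-Unzueta that characterizes Lipschitz $p$-summing multilinear
operators by a Pietsch-type domination and by two factorizations. We obtain
the same constants, over the real and over the complex field, without using
a separation or a minimax theorem. The dominating measure is a limit of
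averages of point masses, and the points are selected by a one-line recursion
borrowed from the theory of repeated games.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Much of the usefulness of absolutely $p$-summing operators comes from the
domination and factorization theorems of A.~Pietsch \cite{Pietsch}, and these
theorems have been the model for several non-linear theories. J.~Farmer and
W.B.~Johnson \cite{FJ} established them for mappings between metric spaces.
J.C.~Angulo-L\'opez and M.~Fern\'andez-Unzueta \cite[Theorem 3.1]{AF} did so
for the multilinear operators that they called Lipschitz $p$-summing.

The essential point in these results is the existence of the dominating
measure. In \cite{AF} it is taken from the abstract domination theorem of
\cite{BPR}, which is proved by separating two convex subsets of a space
$C(K)$, as in the linear case \cite[Theorem 2.12]{DJT}. A second route, through
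a general factorization theorem, can be found in \cite{BMPS}. It rests on
\cite{PS}, where the measure is provided by Ky Fan's minimax lemma.

Here we prove the whole theorem of \cite{AF} (Theorem \ref{thm: main} below)
with neither of these tools. The idea is the following. Given finitely many
pairs of points, we choose multilinear forms one after another. Each pair is
weighted by the amount by which the forms already chosen fail to dominate it,
and the summing inequality for these weights supplies the next form.
Expanding a square shows that after $N$ steps the accumulated failure is
$O(\sqrt N)$. Hence the average of the $N$ point masses dominates the given
pairs up to $O(1/\sqrt N)$, and compactness finishes the argument. The
recursion is the \emph{regret matching} procedure of game theory
\cite{Blackwell,HM,Tammelin}. We have not found it used to prove a Pietsch-type
theorem.

Section \ref{sec: averages} contains the notation and the recursion (Lemma
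\ref{lem: recursion}). The theorem is proved in Section \ref{sec: main}.
In Section \ref{sec: comparison} we compare the proof with the earlier ones,
give the origin of each step, and indicate the changes needed for homogeneous
polynomials.

\section{Dominating measures obtained from averages.}\label{sec: averages}

In what follows $1\le p<\infty$, and $X_1,\ldots,X_n,Y$ are Banach spaces, all
real or all complex, with every $X_j\neq\{0\}$. We write
$X=X_1\times\cdots\times X_n$. The closed unit ball of the space
$\mathcal L(X_1,\ldots,X_n)$ of bounded $n$-linear forms will be denoted by $K$.
It carries the weak$^*$ topology, which on $K$ is the topology of pointwise
convergence on $X$. The evaluation map
\[
\delta:X\to C(K),\qquad \delta(u)(\varphi):=\varphi(u),
\]
is $n$-linear and has norm at most one. In \cite{AF} its image is identified
with the Segre cone of decomposable tensors, and $\delta$ is written $\otimes$.
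We will not need that identification.

We use three standard facts.
\begin{enumerate}
\item[(a)] $K$ is a compact Hausdorff space (Banach-Alaoglu).
\item[(b)] The set $P(K)$ of regular Borel probability measures on $K$ is
compact for the weakest topology that makes $\mu\mapsto\int f\,d\mu$ continuous
for every $f\in C(K)$ (Riesz representation and Banach-Alaoglu).
\item[(c)] The map $i_Y:Y\to\ell_\infty^{B_{Y^*}}$,
$i_Y(y)=(y^*(y))_{y^*\in B_{Y^*}}$, is an isometry.
\end{enumerate}

On $\R^k$ we denote by $\langle\cdot,\cdot\rangle$ and $|\cdot|$ the Euclidean
scalar product and norm. The positive part $x^+$ and the inequalities between
vectors are taken coordinatewise.

\begin{lemma}\label{lem: recursion}
Let $F=(F_1,\ldots,F_k):K\to\R^k$ satisfy $|F|\le R$. Assume that for each
$w\in[0,\infty)^k$ there is $\varphi\in K$ with
$\langle w,F(\varphi)\rangle\le0$. Then there are
$\varphi_1,\varphi_2,\ldots\in K$ such that
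\[
\frac1N\sum_{m=1}^N F_i(\varphi_m)\le\frac R{\sqrt N}
\qquad\text{for all $N\ge 1$ and $i=1,\ldots,k$.}
\]
\end{lemma}

\begin{proof}
Start with $w_0=0$. Given $w_{m-1}$, choose $\varphi_m$ with
$\langle w_{m-1},F(\varphi_m)\rangle\le0$ and put
\[
w_m:=\bigl(w_{m-1}+F(\varphi_m)\bigr)^+ .
\]
Then $|w_m|^2\le|w_{m-1}+F(\varphi_m)|^2\le|w_{m-1}|^2+R^2$, so that
$|w_N|\le R\sqrt N$. Also $F(\varphi_m)\le w_m-w_{m-1}$, so that
$\sum_{m=1}^NF(\varphi_m)\le w_N$.
\end{proof}

\section{Domination and factorization of multilinear operators.}
\label{sec: main}

We write $j_p:C(K)\to L_p(\mu)$ and $i_p:L_\infty(\mu)\to L_p(\mu)$ for the
canonical maps. Let $\kappa=1$ for real scalars and $\kappa=\sqrt2$ for complex
scalars.

\begin{theorem}[{\cite[Theorem 3.1]{AF}}]\label{thm: main}
For an $n$-linear operator $T:X\to Y$, these four statements are equivalent:
\begin{enumerate}
\item[i)] There is $c\ge0$ such that, for all $k$ and all
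$u_1,v_1,\ldots,u_k,v_k\in X$,
\[
\sum_{i=1}^k\|T(u_i)-T(v_i)\|^p\le
c^p\sup_{\varphi\in K}\sum_{i=1}^k|\varphi(u_i)-\varphi(v_i)|^p .
\]

\item[ii)] There are $c\ge0$ and $\mu\in P(K)$ such that, for all $u,v\in X$,
\[
\|T(u)-T(v)\|^p\le c^p\int_K|\varphi(u)-\varphi(v)|^p\,d\mu(\varphi).
\]

\item[iii)] There are $\mu\in P(K)$ and a Lipschitz map $h_T$ from
$\Sigma_p:=j_p(\delta(X))\subset L_p(\mu)$ to $Y$ such that
$T=h_T\circ j_p\circ\delta$:
\[
\begin{tikzcd}
X \arrow{r}{T}\arrow{d}[swap]{\delta} & Y\\
\delta(X)\arrow{r}{j_p} & \Sigma_p\arrow{u}[swap]{h_T}
\end{tikzcd}
\]

\item[iv)] There are a probability space $(\Omega,\mathcal A,\mu)$, an
$n$-linear operator $\nu:X\to L_\infty(\mu)$ with $\|\nu\|=1$, and a Lipschitz
map $\tilde h_T:L_p(\mu)\to\ell_\infty^{B_{Y^*}}$ such that
$i_Y\circ T=\tilde h_T\circ i_p\circ\nu$:
\[
\begin{tikzcd}
X \arrow{r}{T}\arrow{d}[swap]{\nu} & Y\arrow{r}{i_Y} & \ell_\infty^{B_{Y^*}}\\
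L_\infty(\mu)\arrow{rr}{i_p} & & L_p(\mu)\arrow{u}[swap]{\tilde h_T}
\end{tikzcd}
\]
\end{enumerate}
The least constant $\pi_p^{Lip}(T)$ in $(i)$ is also the least constant in
$(ii)$ and the least value of $\Lip{h_T}$ in $(iii)$. Every factorization in
$(iv)$ satisfies $\Lip{\tilde h_T}\ge\pi_p^{Lip}(T)$, and there is one with
$\Lip{\tilde h_T}\le\kappa\,\pi_p^{Lip}(T)$. In particular, equality is attained
for real scalars.
\end{theorem}

\begin{proof}
$(i)\Leftrightarrow(ii)$, \emph{with the same $c$.} Summing $(ii)$ over $k$
pairs gives $(i)$. Conversely, assume $(i)$. To each pair $a=(u,v)\in X\times X$
we associate the continuous function
\[
F_a(\varphi):=\|T(u)-T(v)\|^p-c^p|\varphi(u)-\varphi(v)|^p,\qquad\varphi\in K.
\]
The supremum in $(i)$ is attained, so $(i)$ says that any finite sum of such
functions is $\le0$ at some point of $K$. Multiplying the first entries of $u$
and $v$ by $t^{1/p}$, $t\ge0$, multiplies $F_a$ by $t$. Hence Lemma
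\ref{lem: recursion} applies to $F=(F_{a_1},\ldots,F_{a_k})$ for any pairs
$a_1,\ldots,a_k$. It gives $\int F_{a_i}\,d\mu_N\le R/\sqrt N$ for all $i$, where
$R=\max_K|F|$ and $\mu_N$ is the average of the point masses at
$\varphi_1,\ldots,\varphi_N$. Consequently the closed sets
\[
\Bigl\{\mu\in P(K):\ \int_KF_a\,d\mu\le\varepsilon\Bigr\},
\qquad a\in X\times X,\quad\varepsilon>0,
\]
have the finite intersection property. By (b) they have a common point $\mu$,
and this $\mu$ satisfies $(ii)$.

\smallskip
$(ii)\Leftrightarrow(iii)$, \emph{with the same constant.} Statement $(ii)$
reads
\[
\|T(u)-T(v)\|\le c\,\|j_p\delta(u)-j_p\delta(v)\|_p .
\]
This says exactly that $h_T(j_p\delta(u)):=T(u)$ is well defined and
$c$-Lipschitz.

\smallskip
$(iii)\Rightarrow(iv)$, \emph{with $\Lip{\tilde h_T}\le\kappa\Lip{h_T}$.} Let
$L=\Lip{h_T}$. For $f\in L_p(\mu)$ and $y^*\in B_{Y^*}$ put
\[
G(f,y^*):=\inf_{z\in\Sigma_p}\bigl\{\re y^*(h_T(z))+L\|f-z\|_p\bigr\}.
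\]
If $f\in\Sigma_p$, the infimum is attained at $z=f$, because $h_T$ is
$L$-Lipschitz. In particular $G(0,y^*)=0$, since $h_T(0)=T(0)=0$. The triangle
inequality gives $G(f,y^*)\le G(f',y^*)+L\|f-f'\|_p$. Thus $G(\cdot,y^*)$ is
finite and $L$-Lipschitz, and $|G(f,y^*)|\le L\|f\|_p$. Define
\[
\tilde h_T(f)(y^*):=
\begin{cases}
G(f,y^*) & \text{over $\R$},\\
G(f,y^*)-\sqrt{-1}\;G(f,\sqrt{-1}\,y^*) & \text{over $\C$}.
\end{cases}
\]
Then $\tilde h_T:L_p(\mu)\to\ell_\infty^{B_{Y^*}}$ is $\kappa L$-Lipschitz and
agrees with $i_Y\circ h_T$ on $\Sigma_p$. So the diagram in $(iv)$ commutes when
$\nu$ is $\delta$ regarded as a map into $L_\infty(\mu)$.

Here $r:=\|\nu\|\le1$. If $r>0$, we replace $\nu$ by $\nu/r$ and $\tilde h_T$ by
$f\mapsto\tilde h_T(rf)$, which does not increase the Lipschitz norm. If $r=0$,
then $T=0$, and we take $\tilde h_T=0$ and any $\nu$ of norm one.

\smallskip
$(iv)\Rightarrow(i)$, \emph{with $c=\Lip{\tilde h_T}$.} Fix pairs $(u_i,v_i)$,
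$i=1,\ldots,k$, and let $S^p$ be the supremum in $(i)$. Let
$g:\Omega\to\ell_p^k$ be a bounded measurable representative of
$(\nu(u_i)-\nu(v_i))_{i=1}^k$. Whenever $\mu(E)>0$, the form
\[
u\longmapsto\frac1{\mu(E)}\int_E\nu(u)\,d\mu
\]
belongs to $K$, so the mean of $g$ over $E$ has norm at most $S$. Given
$\varepsilon>0$, split $\Omega$ into finitely many measurable sets on each of
which the values of $g$ are within $\varepsilon$ of one another. On each piece
of positive measure, $g$ is within $\varepsilon$ of its mean. Hence
$\|g\|\le S+\varepsilon$ almost everywhere, and so $\|g\|\le S$ almost
everywhere. By (c) and the factorization,
\[
\sum_{i=1}^k\|T(u_i)-T(v_i)\|^p
\le c^p\sum_{i=1}^k\|\nu(u_i)-\nu(v_i)\|_p^p
=c^p\int_\Omega\|g\|^p\,d\mu\le c^pS^p .
\]

Finally, the infimum of the constants in $(i)$ is itself such a constant. The
assertions about $\pi_p^{Lip}(T)$ now follow from the constants recorded in the
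four steps.
\end{proof}

\section{Other proofs and other mappings}\label{sec: comparison}

\subsection{Relation with the separation and minimax proofs}

The earlier proofs of $(i)\Rightarrow(ii)$ also rely on the Riesz and
Banach-Alaoglu theorems, and each of them needs one further theorem. In
\cite{BPR} one forms a convex subset of $C(K)$, separates it from the open
positive cone by the Hahn-Banach theorem, checks that the separating functional
is positive, and normalizes it. In \cite{PS} one checks the hypotheses of Ky
Fan's lemma for a family of functions on $P(K)$ and then quotes that lemma.

In the proof above, the further theorem and the verifications around it are
replaced by the two inequalities in the proof of Lemma \ref{lem: recursion}.
The approximating measures are probabilities by construction, and they come with
an explicit error. This is the sense in which the proof is simpler. A reader who
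takes the separation theorem for granted can write the classical argument in
about as many lines, whereas these lines include the proof of the duality
statement that is needed. We make no claim about weaker set-theoretic
assumptions: (a), (b) and (c) are used as before.

\subsection{Relation with known arguments}

Lemma \ref{lem: recursion} is a case of Blackwell's approachability argument
\cite{Blackwell}, with the negative orthant as target. Taking the positive parts
of the accumulated errors as weights is the regret matching of Hart and
Mas-Colell \cite{HM}, and truncating at every step is the variant of Tammelin
\cite{Tammelin}. That procedures of this kind prove the minimax theorem for
matrix games is well known; see \cite{FS}. For matrices, Tropp \cite{Tropp}
computes Pietsch factorizations by another iterative method, mirror descent.

The step $(ii)\Leftrightarrow(iii)$ is as in \cite{AF}. The function $G$ is
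McShane's extension \cite{McShane}. Writing it out takes the place of the appeal
made in \cite{AF} to the Lipschitz injectivity of $\ell_\infty^\Gamma$.

The estimate that closes the cycle of implications in \cite{AF} involves a
measure on $\Omega$, and the passage from $\Omega$ back to $K$ is left implicit
there. In \cite{BMPS} the question does not arise, since only $\Omega=K$ and the
canonical $\nu$ are considered. In \cite{FU} the passage is made by quoting that
the linear map $i_p$ has $p$-summing norm one. Our step $(iv)\Rightarrow(i)$ is a
direct check of what is needed from that fact. It uses the familiar principle
that a bound on all the means of a function is a bound almost everywhere
(compare \cite[Theorem 1.40]{Rudin}).

\subsection{Homogeneous polynomials}

The same proof gives the polynomial version of the theorem, stated in
\cite[Theorem 7.2]{AF}. Now $X$ is a non-zero Banach space, $T$ and $\nu$ are
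$n$-homogeneous polynomials on $X$, and $K$ is the unit ball of the space of
scalar $n$-homogeneous polynomials, again compact for pointwise convergence.
To multiply $F_a$ by $t$, one multiplies $u$ and $v$ by $t^{1/(np)}$. The means
of a norm-one polynomial $\nu:X\to L_\infty(\mu)$ still belong to $K$, and
nothing else changes.

\end{document}
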